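\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Betti numbers of smooth toric varieties]{Large Betti numbers of smooth projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McMullen's upper bound theorem gives the largest possible Betti numbers of a simplicial projective toric variety with given Picard number. We show that for large Picard number, requiring smoothness costs at most an absolute constant factor, in every dimension $d$ and every degree other than $d$. We also determine the possible pairs $(b_2,b_4)$ outside a window of relative width less than $3/2^d$.
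\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex. Let $X$ be a smooth projective toric variety of dimension $d$. If $d=2$ or $3$, then the Picard number $b_2$ determines all the Betti numbers of $X$, and blowing up fixed points of $\Pp^d$ produces every value of $b_2$. For $d\ge4$ the possible Betti numbers are known if quotient singularities are allowed, by the work of Stanley \cite{Sta80} and Billera--Lee \cite{BL81}. In particular
\begin{equation}\label{eq: UBT}
b_2\le b_{2k}\le\binom{b_2+k-1}{k}=\frac{b_2^k}{k!}+O(b_2^{k-1}),\qquad 2\le k\le d/2,
\end{equation}
where the second inequality is McMullen's upper bound theorem \cite{McM70} and is attained by cyclic polytopes.

Ewald asked in 1986 which simple polytopes come from smooth toric varieties (see \cite[Question 1.2]{HH26}). Gretenkort, Kleinschmidt and Sturmfels \cite{GKS90} found that cyclic polytopes with many vertices only give singular varieties. This leaves the numerical form of the problem:

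\vspace{.5em}
{\it Which Betti numbers occur for smooth projective toric varieties, and how close can they come to the upper bound in \eqref{eq: UBT}?}
\vspace{.5em}

\noindent The same question arises when one looks for toric representatives of complex cobordism classes \cite{Wil13}.

An obstruction was observed by Davis and Januszkiewicz \cite{DJ91}: two rays whose generators agree modulo $2$ cannot span a regular cone. In the other direction, the best construction that we know of is a product of $k$ surfaces and a projective space. It reaches the fraction $k!/k^k$ of the upper bound, which is $1/2$ for $b_4$ and tends to $0$ exponentially with $k$. We show that this decay is not forced by smoothness when $2k<d$.

Put $r(d)=(2^d-1)/3$ for even $d$ and $r(d)=(2^d-5)/3$ for odd $d$, and let $\zeta$ be the Riemann zeta function.

\begin{thm}\label{thm: main}
Fix $2\le k\le d/2$, and suppose that one of the following holds:
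\begin{enumerate}
\item $2k<d$ and $\alpha=\prod_{j=d-2k+1}^{d}\zeta(j)^{-1}$, or
\item $k=2$ and $\alpha=1-1/r(d)$.
\end{enumerate}
Let $\varepsilon>0$. Then for every sufficiently large integer $b$ and every integer $b'$ with
\[
b\le b'\le(\alpha-\varepsilon)\frac{b^k}{k!},
\]
there is a smooth projective toric variety of dimension $d$ with $b_2=b$ and $b_{2k}=b'$.

Conversely, for all $2\le k\le d/2$, every smooth complete toric variety of dimension $d$ satisfies
\[
b_{2k}\le\beta\,\frac{b_2^k}{k!}+O(b_2^{k-1}),\qquad \beta=\prod_{j=1}^{k-1}\frac{2^d-2^j}{2^d-1}<1.
\]
\end{thm}

In case (1) we always have $\alpha>\prod_{j\ge2}\zeta(j)^{-1}=0.435\ldots$, and $\alpha\to1$ as $d-2k\to\infty$. For example, take $d=2k+1$. A simple $d$-polytope with $n$ facets has at most $2\binom{n-k-1}{k}$ vertices, while the Delzant polytope of $X$ has at least $2b_{2k}$ vertices. So in every odd dimension $d\ge5$ and for all large $n$, some Delzant polytope has more than $43\%$ of the maximal number of vertices.

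In case (2) we have $\beta-\alpha<3/2^d$. For fourfolds the theorem says that asymptotically every value of $b_4$ up to $4/5$ of McMullen's bound occurs, and no value above $14/15$ of it does.

This is not a complete answer to the question. We do not decide what happens between $\alpha$ and $\beta$, and we have no comparable construction for the middle Betti number when $d=2k\ge6$.

\vspace{.5em}
\noindent\textit{Strategy}: A cyclic polytope has many faces which are joins of disjoint edges, and subdividing these edges multiplies the number of faces. If we try to imitate this with smooth blow-ups, there are two difficulties:
\begin{enumerate}
\item the fan over a cyclic polytope is singular, and we have no control of the number of rays needed to resolve it;
\item the resolution may destroy the joins.
\end{enumerate}
We remove the first by resolving once, before subdividing the edges, so that the extra rays become negligible. For the second, we use a resolution that keeps all regular cones. It then remains to make many joins regular on the singular model. When $2k<d$ this is a coprimality condition, which a sieve can achieve. When $d=2k=4$ it is a system of equations, and we solve it with units of $\Zz[\frac{1+\sqrt5}2]$.

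\section{Preliminary}

Our reference for toric varieties is \cite{CLS11}. The integers $2\le k\le d/2$ are fixed throughout, and $N=\Zz^d$. A finite set of vectors of $N$ is \emph{primitive} if it is part of a basis, or equivalently if it is linearly independent modulo every prime. A cone is \emph{regular} if it is generated by a primitive set. A fan $\Sigma$ is regular if all its cones are, which means that $X_\Sigma$ is smooth.

We call $\Sigma$ \emph{projective} if it is complete and $X_\Sigma$ is projective. A rational fan is projective as soon as it is the normal fan or the face fan of a real polytope. Indeed, its strictly convex support functions are cut out by rational linear equations and strict inequalities, so a real solution gives a rational one.

\subsection{Betti numbers and blow-ups}\label{subsec: betti}

Let $\Sigma$ be a complete regular fan, and let $f_i$ be the number of its $i$-dimensional cones. The Betti numbers of $X_\Sigma$ are
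\begin{equation}\label{eq: betti}
b_{2j}(\Sigma)=\sum_{i=0}^{j}(-1)^{j-i}\binom{d-i}{j-i}f_i,
\end{equation}
see \cite[Chapter 12]{CLS11}. In particular $b_2=f_1-d$. We define the \emph{excess} of $\Sigma$ as
\[
e(\Sigma)=b_{2k}(\Sigma)-b_2(\Sigma).
\]

By a \emph{blow-up} we mean the star subdivision of a cone $\cone{v_1,\dots,v_c}\in\Sigma$, $c\ge2$, at the sum of its primitive generators. It preserves regularity and projectivity. If $Z$ is the corresponding invariant subvariety, then it increases $\sum_jb_{2j}q^j$ by
\[
(q+\dots+q^{c-1})\sum_jb_{2j}(Z)q^j.
\]
So every blow-up increases $b_2$ by $1$. Since $2\le k\le d-2$, we also see that
\begin{itemize}
\item the blow-up of a point ($c=d$) does not change $e$;
\item the blow-up of a curve ($c=d-1$) increases $e$ by $1$.
\end{itemize}

\subsection{Resolutions and systems of cones}\label{subsec: systems}

We use the following form of toric resolution \cite[Theorem 11.1.9]{CLS11}: \emph{every fan $\Sigma$ has a regular refinement which contains all the regular cones of $\Sigma$ and is obtained by star subdivisions.} In particular the refinement is projective if $\Sigma$ is.

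\begin{defn}\label{def: system}
A \emph{system} is a projective fan $\Sigma$ together with regular $2$-dimensional cones $\tau_1,\dots,\tau_r\in\Sigma$, no two of which share a ray. A subset $S\subseteq\{1,\dots,r\}$ is \emph{joined} if $\tau_S=\sum_{i\in S}\tau_i$ is a regular cone of $\Sigma$. If there are $m$ joined subsets of size $k$, the \emph{density} of the system is
\[
\delta=\frac{k!\,m}{r^k}.
\]
\end{defn}

The fan of a system may be singular. Passing to the resolution above keeps every $\tau_i$ and every joined subset, so it does not decrease the density.

\subsection{Reduction modulo two}

The converse part of Theorem \ref{thm: main} is a quantitative version of the observation in \cite{DJ91}. For $k=2$ it follows from Tur\'an's theorem. In general we use the fact that for any matroid, the polynomial $\sum_B\prod_{v\in B}x_v$, summed over the bases $B$, is log-concave on the positive orthant \cite{AOV21,BH20}.

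\begin{lem}\label{lem: mod 2}
A complete regular fan with $n$ rays satisfies $f_k\le\beta n^k/k!$.
\end{lem}
\begin{proof}
Let $g=\sum_B\prod_{v\in B}x_v$, where $B$ runs over the linearly independent $k$-subsets of $\Ff_2^d\setminus\{0\}$. These subsets are the bases of a matroid. Let $n_v$ be the number of rays whose primitive generator reduces to $v$. The generators of a regular cone are independent modulo $2$, so $f_k\le g((n_v)_v)$.

The group $\mathrm{GL}_d(\Ff_2)$ permutes the variables transitively and preserves $g$. By log-concavity and continuity, averaging $(n_v)_v$ over this group does not decrease the value of $g$. Hence
\[
f_k\le\Big(\frac{n}{2^d-1}\Big)^k\cdot\frac1{k!}\prod_{j=0}^{k-1}(2^d-2^j)=\beta\,\frac{n^k}{k!}.\qedhere
\]
\end{proof}

\section{Smooth blow-ups}

The goal of this section is to show that one system already produces a whole range of Betti numbers.

\begin{prop}\label{prop: realize}
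Suppose that there is a system of density $\delta>0$, and let $0<\varepsilon<\delta$. Then for every sufficiently large integer $b$ and every integer $b'$ with
\[
b\le b'\le(\delta-\varepsilon)\frac{b^k}{k!},
\]
there is a regular projective fan with $b_2=b$ and $b_{2k}=b'$.
\end{prop}

Let $(\Sigma;\tau_1,\dots,\tau_r)$ be a system with $\Sigma$ regular, and write $\tau_i=\cone{u_i,v_i}$ with primitive generators. For $t\ge0$, let $\Sigma(t)$ be obtained by inserting, for each $i$, the vectors
\[
u_i+v_i,\quad u_i+2v_i,\quad\dots,\quad u_i+tv_i
\]
in this order. The $j$-th insertion is the blow-up of $\cone{u_i+(j-1)v_i,\,v_i}$. Thus $\Sigma(t)$ is regular and projective, and $b_2(\Sigma(t))=b_2(\Sigma)+rt$.

\begin{lem}\label{lem: polynomial}
The excess $e(\Sigma(t))$ is a polynomial in $t$ of the form $mt^k+O(t^{k-1})$, where $m$ is the number of joined subsets of size $k$.
\end{lem}
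\begin{proof}
For $\sigma\in\Sigma$ let $s(\sigma)$ be the number of indices $i$ with $\tau_i\subseteq\sigma$. Then $\sigma$ is the direct sum of these $\tau_i$ and $\dim\sigma-2s(\sigma)$ further rays. An insertion which affects $\sigma$ subdivides one summand and leaves the others alone. Therefore a cone of $\Sigma(t)$ whose relative interior lies in that of $\sigma$ is specified by choosing, for each $\tau_i\subseteq\sigma$, one of the $t$ new rays or one of the $t+1$ two-dimensional cones in $\tau_i$. This gives
\[
\sum_jf_j(\Sigma(t))\,x^j=\sum_{\sigma\in\Sigma}x^{\dim\sigma-2s(\sigma)}\big(tx+(t+1)x^2\big)^{s(\sigma)}.
\]
The summand of $\sigma$ has degree $s(\sigma)$ in $t$. Its lowest term in $x$ is $t^{s(\sigma)}x^{\dim\sigma-s(\sigma)}$, and $\dim\sigma-s(\sigma)\ge s(\sigma)$, with equality exactly when $\sigma=\tau_S$ for a joined subset $S$. Hence $f_j(\Sigma(t))$ has degree at most $j$ in $t$, and the coefficient of $t^k$ in $f_k(\Sigma(t))$ is $m$. Now apply \eqref{eq: betti}.
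\end{proof}

\begin{lem}\label{lem: adjust}
There is a constant $C$, depending only on $d$ and $k$, with the following property. For every regular projective fan $\Sigma$ and every integer $a\ge0$, some sequence of at most $Ca^{1/k}$ blow-ups increases the excess by exactly $a$.
\end{lem}
\begin{proof}
Pick a maximal cone $\sigma=\cone{w_1,\dots,w_d}$ and insert successively
\[
w_j'=w_1'+\dots+w_{j-1}'+w_j+\dots+w_d,\qquad j=1,\dots,d.
\]
These are $d$ point blow-ups. The new fan contains the cone $\cone{w_1',\dots,w_d'}$, whose generators lie in the interior of $\sigma$. The cones $\cone{w_{2i-1}',w_{2i}'}$, $1\le i\le k$, form a system with $m=1$, and we subdivide each of them $t$ times as above.

Altogether we have made $d+kt$ blow-ups. Every cone removed or created has its relative interior in the interior of $\sigma$, so the change in the numbers $f_i$ does not depend on $\Sigma$. By \eqref{eq: betti} and Lemma \ref{lem: polynomial}, the excess has increased by a polynomial $G(t)=t^k+O(t^{k-1})$ which does not depend on $\Sigma$.

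Fix $t_0\ge1$ such that $G(t)\ge t^k/2$ and $G(t+1)\le2G(t)$ for all $t\ge t_0$. If $a<G(t_0)$, we use $a$ curve blow-ups. Otherwise let $t\ge t_0$ be the largest integer with $G(t)\le a$. Then $t\le(2a)^{1/k}$ and $G(t)>a/2$, so the construction above leaves a remainder smaller than $a/2$.

In both cases we have used at most $C_1a^{1/k}$ blow-ups, for a constant $C_1$. Repeating this with the remainder proves the lemma with $C=C_1/(1-2^{-1/k})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: realize}]
By \ref{subsec: systems} we may assume that the fan $\Sigma$ of the system is regular. The implied constants below depend on this fixed system. Put $a=b'-b$ and $E(t)=e(\Sigma(t))$. It suffices to find a regular projective fan with excess $a$ and $b_2\le b$, since point blow-ups will then raise $b_2$ to $b$ without changing the excess.

If $a<E(0)$, we start from $\Pp^d$, whose excess is $0$, and make $a$ curve blow-ups. Then $b_2=a+1\le b$ for large $b$.

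Otherwise let $t$ be the largest integer with $E(t)\le a$. We have
\[
a\le(\delta-\varepsilon)\frac{b^k}{k!}=m\Big(\frac{\theta b}{r}\Big)^k,\qquad \theta=(1-\varepsilon/\delta)^{1/k}<1,
\]
so Lemma \ref{lem: polynomial} gives $rt\le\theta b+O(1)$. It also gives
\[
0\le a-E(t)<E(t+1)-E(t)=O(b^{k-1}).
\]
Applying Lemma \ref{lem: adjust} to $\Sigma(t)$, we reach excess $a$ with $b_2\le\theta b+O(b^{1-1/k})$. This is at most $b$ when $b$ is large.
\end{proof}

\section{Projective models with many regular joins}

It remains to find systems of large density. Only the joins need to be regular, but they must all lie in one projective fan.

\begin{prop}\label{prop: systems}
\leavevmode
\begin{enumerate}
\item If $2k<d$, then for every $\varepsilon>0$ there is a system of density at least $\prod_{j=d-2k+1}^{d}\zeta(j)^{-1}-\varepsilon$.
\item For every $d\ge4$ there is a system of $r(d)$ cones in which every pair is joined.
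\end{enumerate}
\end{prop}

We begin with a classical sieve. The product of zeta values is familiar as the probability that a random set of lattice vectors is primitive \cite{EW07}. We will choose our vectors one at a time, so the following easy case is enough.

\begin{lem}\label{lem: sieve}
Let $\pi_i:N\to\Zz^{d_i}$ be finitely many surjective homomorphisms with $d_i\ge2$. For each prime $p$ let
\[
R_p\subseteq\{x\in\Ff_p^d\mid \pi_i(x)\ne0\text{ for all }i\},
\]
with equality for all but finitely many $p$. Let $U\subset\Rr^d$ be a nonempty bounded open box. As $T\to\infty$, the proportion of the points of $TU\cap N$ which reduce into $R_p$ for every $p$ tends to $\prod_p|R_p|/p^d$. This limit is positive if no $R_p$ is empty.
\end{lem}
\begin{proof}
If we only impose the conditions for $p\le P$, the limit is the corresponding finite product, by the Chinese remainder theorem. We estimate the effect of the larger primes separately for each $i$.

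In suitable coordinates $\pi_i$ is a coordinate projection and $TU\subseteq[-CT,CT]^d$ for some constant $C$. There are $O(T^{d-2})$ points with $\pi_i(x)=0$. If $\pi_i(x)$ is nonzero and divisible by $p$, then $p\le CT$, and there are at most $(3CT)^d/p^2$ such points. So the primes $p>P$ remove a proportion $O(1/P)+O(T^{-2})$. Letting $T\to\infty$ and then $P\to\infty$ proves the formula. Positivity follows from $|R_p|/p^d=1-O(p^{-2})$.
\end{proof}

In particular, let $W$ be a primitive set of $j\le d-2$ vectors, and apply the lemma to $N\to N/\Zz W$. The proportion of $x\in TU\cap N$ which extend $W$ to a primitive set of $j+1$ vectors tends to $\zeta(d-j)^{-1}$.

\begin{lem}\label{lem: cyclic}
Let $2r>d$. There are nonempty bounded open boxes $U_1,\dots,U_{2r}\subset\Rr^d$ with the following property. For any $T_s>0$ and any $x_s\in T_sU_s\cap N$, the vectors $x_s$ generate the $2r$ rays of a simplicial projective fan which contains $\sum_{i\in S}\cone{x_{2i-1},x_{2i}}$ for every $S\subseteq\{1,\dots,r\}$ with $2|S|\le d$.
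\end{lem}
\begin{proof}
Consider the cyclic polytope with vertices $(s,s^2,\dots,s^d)$, $s=1,\dots,2r$, which is simplicial. The polynomial
\begin{equation}\label{eq: gale}
p_S(s)=\prod_{i\in S}(s-2i+1)(s-2i)
\end{equation}
has degree at most $d$. It vanishes at $2i-1$ and $2i$ for $i\in S$, and is positive at all other integers. So these $2|S|$ vertices span a proper face.

Translate the polytope so that the average of its vertices is the origin, and let $U_s$ be a small box around the $s$-th vertex. A small motion of the vertices of a simplicial polytope does not change its faces. We can therefore take the face fan of the convex hull of the points $x_s/T_s$.
\end{proof}

\begin{lem}\label{lem: case 1}
Proposition \ref{prop: systems} (1) holds.
\end{lem}
\begin{proof}
Fix a large $r$ and a small $\eta>0$. We choose $x_1,\dots,x_{2r}$ in this order, each uniformly at random in $T_sU_s\cap N$. Once $T_1,\dots,T_{s-1}$ are fixed, there are only finitely many possibilities for $x_1,\dots,x_{s-1}$. By Lemma \ref{lem: sieve} we can take $T_s$ so large that, for each possibility and each primitive subset $W$ of these vectors with $|W|\le d-2$, the vector $x_s$ extends $W$ with probability at least $\zeta(d-|W|)^{-1}-\eta$.

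Let $|S|=k$. We have $2k-1\le d-2$, so the $2k$ vectors $x_{2i-1},x_{2i}$ with $i\in S$ form a primitive set with probability at least
\[
\gamma_\eta=\prod_{j=0}^{2k-1}\big(\zeta(d-j)^{-1}-\eta\big).
\]
Hence for some outcome this happens for at least $\gamma_\eta\binom rk$ subsets $S$.

Take the fan of Lemma \ref{lem: cyclic}, together with those cones $\tau_i=\cone{x_{2i-1},x_{2i}}$ which are regular. This is a system with at most $r$ cones, in which all the subsets just counted are joined. Its density is at least $\gamma_\eta\,k!\binom rk/r^k$. It remains to let $r\to\infty$ and $\eta\to0$.
\end{proof}

\begin{lem}\label{lem: case 2 high}
Proposition \ref{prop: systems} (2) holds for $d\ge5$.
\end{lem}
\begin{proof}
We first recall the standard construction of partial spreads \cite{Beu75}. It shows that for every prime $p$ and every $d\ge2$, the space $\Ff_p^d$ contains $r(d)$ planes which pairwise meet only in $0$.

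Note that $r(2)=r(3)=1$ and $r(d)=2^{d-2}+r(d-2)$. For $d\ge4$ let $F$ be the field with $p^{d-2}$ elements, choose a $2$-dimensional $\Ff_p$-subspace $V\subseteq F$, and identify $\Ff_p^d$ with $V\oplus F$. The $p^{d-2}$ planes $\{(v,cv)\mid v\in V\}$, $c\in F$, meet each other and $0\oplus F$ only in $0$. By induction there are $r(d-2)$ further planes inside $0\oplus F$.

Now let $d\ge5$ and $r=r(d)$, so that $2r>d$. For each prime $p\le r$ fix $r$ such planes and a basis of each. We choose $x_s\in T_sU_s\cap N$ successively, so that among the vectors chosen so far
\begin{itemize}
\item $x_{2i-1},x_{2i}$ reduce to the basis of the $i$-th plane modulo every $p\le r$;
\item those belonging to any one set $\{x_{2i-1},x_{2i},x_{2j-1},x_{2j}\}$ form a primitive set.
\end{itemize}

At each step the new vector has to extend at most $r$ primitive sets $W$, each of size at most $3\le d-2$. Apply Lemma \ref{lem: sieve} to the maps $N\to N/\Zz W$. For $p\le r$ let $R_p$ consist of the prescribed residue, which is allowed because the planes pairwise meet only in $0$. For $p>r$ let $R_p$ be as large as possible. It is nonempty, since its complement has proportion at most $r/p^2<1$. So the new vector exists when $T_s$ is large.

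The fan of Lemma \ref{lem: cyclic} and the cones $\cone{x_{2i-1},x_{2i}}$ form the required system.
\end{proof}

For $d=4$ the cyclic polytope cannot be used, as Example \ref{ex: cyclic} will show. The arithmetic input that replaces the sieve is a set of algebraic integers whose differences are units, an exceptional sequence in the sense of Lenstra \cite{Len77}.

\begin{lem}\label{lem: case 2 four}
Proposition \ref{prop: systems} (2) holds for $d=4$.
\end{lem}
\begin{proof}
Let $\varphi=\frac{1+\sqrt5}2$ and let $\bar\varphi$ be its conjugate, so that $\varphi+\bar\varphi=1$ and $\varphi\bar\varphi=-1$. Identify $N$ with $\Zz[\varphi]^2$ and put
\[
w_1=(1,0),\quad w_2=(0,1),\quad w_3=(1,\varphi),\quad w_4=(1,1),\quad w_5=(\varphi,1).
\]
For $i\ne j$ the determinant of $w_i,w_j$ is one of the units $\pm1,\pm\varphi,\pm\bar\varphi$. Therefore the rank two sublattices $A_i=\Zz[\varphi]\,w_i$ satisfy
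\begin{equation}\label{eq: direct sum}
A_i\oplus A_j=N\qquad(i\ne j).
\end{equation}
We will choose a regular cone in each $A_i\otimes\Rr$ so that all ten joins are normal cones of one polytope.

The two real embeddings of $\Zz[\varphi]$ give coordinates $(x,y,x',y')$ on the dual space $M_\Rr$ of $N_\Rr$. In these coordinates $A_i\otimes\Rr$ is spanned by the linear forms $w_i\cdot(x,y)$ and $\bar w_i\cdot(x',y')$. Replace $x',y'$ by
\[
X=x'+\bar\varphi y',\qquad Y=\bar\varphi x'+y'.
\]
Then the forms $\bar w_i\cdot(x',y')$, for $i=1,\dots,5$, become
\begin{equation}\label{eq: conjugate forms}
\varphi X+Y,\qquad X+\varphi Y,\qquad X,\qquad\varphi^2(X+Y),\qquad Y.
\end{equation}

Put $c=11/10$, and consider the five lines in $\Rr^2$
\[
L_1:x=0,\quad L_2:y=0,\quad L_3:x+\varphi y=c,\quad L_4:x+y=1,\quad L_5:\varphi x+y=c.
\]
Their intersection points $P_{ij}=P_{ji}$ are
\[
\begin{array}{lll}
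P_{12}=(0,0),&&\\
P_{13}=(0,c/\varphi),&P_{14}=(0,1),&P_{15}=(0,c),\\
P_{23}=(c,0),&P_{24}=(1,0),&P_{25}=(c/\varphi,0),\\
P_{34}=(1-\varphi/10,\varphi/10),\quad&P_{35}=(c/\varphi^2,c/\varphi^2),\quad&P_{45}=(\varphi/10,1-\varphi/10).
\end{array}
\]
Let $\pi$ be the permutation sending $1,2,3,4,5$ to $5,3,1,4,2$. Using the coordinates $(x,y)$ and $(X,Y)$ on the two factors, define affine planes
\[
\Pi_i=L_i\times L_{\pi(i)}\subset M_\Rr.
\]
By \eqref{eq: conjugate forms}, the linear parts of the affine functions vanishing on $\Pi_i$ form exactly $A_i\otimes\Rr$. Two of these planes meet in the single point $m_{ij}=(P_{ij},P_{\pi(i)\pi(j)})$.

Consider the affine functions
\[
h_1=x,\quad h_2=y,\quad h_3=X,\quad h_4=(1-x-y)+(1-X-Y),\quad h_5=Y.
\]
Each $h_l$ vanishes on $\Pi_l$, and we claim that
\begin{equation}\label{eq: positivity}
h_l(m_{ij})>0\qquad\text{whenever }l\notin\{i,j\}.
\end{equation}
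For $l\ne4$ this holds because the first coordinate of $P_{ij}$ is positive when $1\notin\{i,j\}$, and the second is positive when $2\notin\{i,j\}$. For $l=4$, the values of $1-x-y$ are
\[
\begin{array}{c|c|c|c}
P_{12}&P_{35}&P_{13},\ P_{25}&P_{15},\ P_{23}\\\hline
1&1-2c/\varphi^2>0.15&1-c/\varphi>0.3&-0.1
\end{array}
\]
The permutation $\pi$ exchanges the pairs $12$ and $35$, and it exchanges the sets of pairs $\{13,25\}$ and $\{15,23\}$. So $h_4(m_{ij})>0.2$ in all six cases, which proves the claim.

For $v\in A_i\otimes\Rr$, let $h_v$ be the affine function with linear part $v$ which vanishes on $\Pi_i$. It depends linearly on $v$. By \eqref{eq: positivity}, the vectors $v$ for which $h_v$ is positive at the six points $m_{jl}$ with $j,l\ne i$ form a nonempty open convex cone in $A_i\otimes\Rr$. Resolving a rational $2$-dimensional cone inside it, we find a basis $u_i,v_i$ of $A_i$ which lies in this open cone.

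Let $Q$ be the intersection of the ten half-spaces $h_{u_i}\ge0$, $h_{v_i}\ge0$ with a rational polytope containing all the $m_{ij}$ in its interior. Each $m_{ij}$ lies in $Q$, and the inequalities which are tight there are exactly those of $u_i,v_i,u_j,v_j$. By \eqref{eq: direct sum} these four vectors are a basis of $N$. So $Q$ is a $4$-dimensional polytope, and $m_{ij}$ is a vertex whose inner normal cone is the regular cone $\cone{u_i,v_i,u_j,v_j}$.

The inner normal fan of $Q$ is rational, hence projective. Together with the $r(4)=5$ cones $\cone{u_i,v_i}$, it is a system in which every pair is joined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Lemmas \ref{lem: case 1}, \ref{lem: case 2 high} and \ref{lem: case 2 four} prove Proposition \ref{prop: systems}. For $k=2$, a system of $r$ pairwise joined cones has density $2\binom r2/r^2=1-1/r$. We may assume $\varepsilon<\alpha$. In both cases of the theorem there is then a system of density at least $\alpha-\varepsilon/2$, and Proposition \ref{prop: realize}, applied with $\varepsilon/2$, gives the required varieties.

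For the converse, let $n=b_2+d$ be the number of rays. By \eqref{eq: betti} we have $b_{2k}=f_k+O(n^{k-1})$, and Lemma \ref{lem: mod 2} finishes the proof.
\end{proof}

\section{Counter-example}

The construction from cyclic polytopes in Lemma \ref{lem: case 2 high} breaks down for $d=4$, however the lattice vectors are chosen. The obstruction comes from the real numbers rather than from any prime.

\begin{ex}\label{ex: cyclic}
Let $\Sigma$ be a complete simplicial fan in $\Rr^4$ whose cones correspond to the faces of the cyclic polytope with $2r$ vertices. Let $x_1,\dots,x_{2r}$ be its primitive generators, numbered as in Lemma \ref{lem: cyclic}, and put $\tau_i=\cone{x_{2i-1},x_{2i}}$. We claim that no five of the $\tau_i$ are pairwise joined.

Put $\omega_i=x_{2i-1}\wedge x_{2i}$, so that $\omega_i\wedge\omega_i=0$ and
\[
\omega_i\wedge\omega_j=\det(x_{2i-1},x_{2i},x_{2j-1},x_{2j}).
\]
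These determinants have the same sign for all $i\ne j$. To see this, first use the vertices of the centered cyclic polytope in place of the $x_s$. For $i<j$ the determinant is then the Vandermonde determinant of $2i-1,2i,2j-1,2j$, multiplied by the average of the polynomial $p_{\{i,j\}}$ of \eqref{eq: gale} over $s=1,\dots,2r$. This is positive. The piecewise linear map sending these vertices to the $x_s$ is a homeomorphism of $\Rr^4$, so it either preserves the orientation of all maximal cones or reverses all of them.

If five of the $\tau_i$ were pairwise joined, the Gram matrix of the corresponding $\omega_i$ would be $\pm(J-I)$, where $J$ is the $5\times5$ matrix of ones. The eigenvalues of $J-I$ are $4,-1,-1,-1,-1$, so the wedge pairing would be definite on a $4$-dimensional subspace of $\bigwedge^2\Rr^4$. This is impossible, because the pairing has signature $(3,3)$.

By Tur\'an's theorem, a system made of such cones has density at most $3/4$. The density $4/5$ of Lemma \ref{lem: case 2 four} is the largest possible for any system in dimension four. Indeed, six pairwise joined cones would give $18$ distinct nonzero vectors in $\Ff_2^4$, and Tur\'an's theorem applies again. So Proposition \ref{prop: realize} cannot reach the range between $4/5$ and $14/15$.
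\end{ex}

\noindent\textbf{AI disclosure}. This paper was written by an AI system. None of the proofs relies on a computer calculation.

\end{document}
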